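\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Natural growth and discontinuous coefficients]{Superlinear singular elliptic problems with natural growth and discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular gradient terms, Liouville theorems, Moving spheres, A priori estimates}

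\begin{document}

\begin{abstract}
We study positive solutions of the Dirichlet problem for
\[
-\Delta u+\mu(x)\frac{|\nabla u|^2}{u+\delta}=\lambda u^p
\]
in a bounded domain of $\R^N$, where $N\ge3$, $p>1$ and $\delta\ge0$. L\'opez-Mart\'inez obtained a solution for every $\lambda>0$ when $\mu$ is continuous, $\max\mu<\frac{2^*-1-p}{2^*-2}$ and $\min\mu>2\max\mu-1$. We remove the last condition and allow $\mu$ to have jumps of any size, keeping the same sharp upper bound. We also treat coefficients that are only measurable in the interior, under an explicit oscillation condition whose order is optimal for a priori bounds. The proofs rest on two Liouville theorems for equations whose gradient term cannot be removed by a change of unknown. Finally, we show that there is no solution in the borderline case $\mu\equiv1$, $\delta=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain and let $\lambda>0$. This paper deals with the problem
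\begin{equation}\label{P}
\begin{cases}
-\Delta u+g(x,u)|\nabla u|^2=\lambda f(u),&x\in\Omega,\\
u>0,&x\in\Omega,\\
u=0,&x\in\partial\Omega,
\end{cases}\tag{$P_\lambda$}
\end{equation}
where $f$ is superlinear and $g$ may be singular at $u=0$. General hypotheses are given in Section~\ref{main}. In this introduction $\Omega$ is of class $C^1$ and we discuss the model
\begin{equation}\label{model}
\begin{cases}
\displaystyle-\Delta u+\mu(x)\frac{|\nabla u|^2}{(u+\delta)^\gamma}=\lambda u^p,&x\in\Omega,\\
u>0,&x\in\Omega,\\
u=0,&x\in\partial\Omega,
\end{cases}
\end{equation}
with $p>1$, $\gamma\ge1$, $\delta\ge0$ and $\mu\in L^\infty(\Omega)$. We write $2^*=\frac{2N}{N-2}$. Three numbers $\sigma_1<\sigma_2<\sigma_c<1$ will appear:
\[
\sigma_1=1-\tfrac{(N-1)(p-1)}2,\qquad \sigma_2=1-\tfrac{(N-2)(p-1)}2,\qquad \sigma_c=1-\tfrac{(N-2)(p-1)}4=\tfrac{2^*-1-p}{2^*-2}.
\]

When $\mu$ is constant, a change of unknown makes \eqref{model} semilinear. This case was studied in \cite{OP,LYK} for $\delta>0$ and in \cite{CMS} for $\delta=0$. For instance, if $\gamma=1$, $\delta=0$ and $\mu<1$, a multiple of $u^{1-\mu}$ solves $-\Delta w=w^q$ with $q=\frac{p-\mu}{1-\mu}$. The values $\mu=\sigma_1,\sigma_2,\sigma_c$ correspond to $q=\frac{N+1}{N-1},\frac N{N-2},\frac{N+2}{N-2}$. In particular, by Pohozaev's identity, there is no solution in a smooth starshaped domain if $\sigma_c\le\mu<1$.

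Nonconstant coefficients were treated by L\'opez-Mart\'inez \cite{LM}, whose results are the strongest we know of. His main theorem \cite[Theorems 1.2 and 2.4]{LM} gives a solution of \eqref{model} for $\gamma=1$ and every $\lambda>0$ if $\Omega$ is of class $C^2$ and
\begin{equation}\label{old}
\mu\in C(\overline\Omega),\qquad \tau\le\mu\le\sigma<\sigma_c,\qquad 2\sigma-1<\tau.
\end{equation}
Continuity can be dropped in the interior if $\sigma\le\sigma_2$, and everywhere if $\sigma\le\sigma_1$ \cite[Theorems 2.6 and 2.7]{LM}. The restriction $2\sigma-1<\tau$ on the oscillation is present in all these results. For $\delta=0$ he also proves nonexistence when $\mu\ge\tau>1$ near the whole boundary, and he leaves the case $\mu\equiv1$ open.

Our main result removes the restriction on the oscillation and admits discontinuous coefficients in the full range $\sigma<\sigma_c$. It applies to \emph{piecewise VMO} functions (Definition~\ref{defpw}). This class contains $C(\overline\Omega)$ and $W^{1,N}(\Omega)\cap L^\infty(\Omega)$. It also contains the functions that are uniformly continuous on each of the pieces into which $\Omega$ is cut by finitely many $C^1$ hypersurfaces, transversal to each other and to $\partial\Omega$.

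\begin{theorem}\label{T1}
Let $p>1$, $\gamma=1$, $\delta\ge0$ and $\mu\in L^\infty(\Omega)$.
\begin{enumerate}
\item If $\mu$ is piecewise VMO and $\esssup\mu<\sigma_c$, then for every $\lambda>0$ the set of solutions to \eqref{model} is nonempty and bounded in $L^\infty(\Omega)$. The solutions belong to $H^1_0(\Omega)$ if $\delta>0$ or $\essinf\mu>-1$.
\item If $\delta=0$ and $\mu\ge1$ a.e. in a neighborhood of one point of $\partial\Omega$, then \eqref{model} has no solution for any $\lambda>0$.
\end{enumerate}
\end{theorem}

For example, let $N=3$, $p=2$ and $\esssup\mu=0.7$. Then \eqref{old} asks for a continuous $\mu>0.4$, while in Theorem~\ref{T1} the coefficient may jump from $0.7$ to any negative value.

The next result concerns coefficients with no regularity.

\begin{theorem}\label{T2}
Let $p>1$, $\gamma=1$, $\delta\ge0$ and $\lambda>0$. For $\tau\le\sigma<1$ let $\mathcal M=\{\mu\in L^\infty(\Omega):\tau\le\mu\le\sigma\}$, with the $L^1$ distance.
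\begin{enumerate}
\item Suppose that $\mu\in\mathcal M$ is piecewise VMO at the points of $\partial\Omega$ and that
\begin{equation}\label{pinch}
\sigma-\tau<\frac4{N-2}(\sigma_c-\sigma).
\end{equation}
Then the set of solutions to \eqref{model} is nonempty and bounded in $L^\infty(\Omega)$.
\item Let $\Omega=B_1(0)$, $\delta=0$ and $\sigma_2<\sigma<\sigma_c$. There exist $\tau<\sigma$ and a radial $\mu:\Omega\to\{\tau,\sigma\}$, whose jumps accumulate only at the origin, such that the set of solutions to \eqref{model} is unbounded in $L^\infty(\Omega)$. If $\sigma_c-\sigma\le\frac18(\sigma_c-\sigma_2)$, one can take $\sigma-\tau=320(\sigma_c-\sigma)$.
\item Every $\mu_0\in\mathcal M$ as in Theorem~\ref{T1}(1) has a neighborhood in $\mathcal M$ on which \eqref{model} is solvable. In particular, if $\sigma<\sigma_c$, then \eqref{model} is solvable on an open dense subset of $\mathcal M$.
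\end{enumerate}
\end{theorem}

By item (2), the a priori bound in Theorem~\ref{T1} can fail when the regularity assumption fails at a single point, and \eqref{pinch} has the right order as $\sigma\to\sigma_c$. By item (3), existence persists when $\mu$ exceeds $\sigma_c$ on a small set. We do not know whether a solution exists for \emph{every} $\mu\in L^\infty(\Omega)$ with $\esssup\mu<\sigma_c$.

For $\gamma>1$, existence is proved in \cite[Theorem 1.3]{LM} under the condition $2\|\mu^+\|_\infty+\|\mu^-\|_\infty<\delta^{\gamma-1}$, which is presumed there to be technical. We confirm this.

\begin{theorem}\label{T3}
Let $1<p<2^*-1$, $\gamma>1$ and $\delta>0$. Then \eqref{model} has a solution in $H^1_0(\Omega)$ for every $\mu\in L^\infty(\Omega)$ and every $\lambda>0$.
\end{theorem}

The bound on $p$ is also used in the proof in \cite{LM}, and it is needed already for $\mu\equiv0$.

As in \cite{LM}, we combine the fixed point index \cite{FLN} with the blow-up method \cite{GS1}. The condition $2\sigma-1<\tau$ comes from a global H\"older estimate, which we replace by a one-sided decay estimate at the boundary. The main difficulty is that a discontinuity of $\mu$ survives the blow-up. The limit equation is then $-\Delta v+m(y)|\nabla v|^2/v=v^p$ with $m$ nonconstant, and it cannot be made semilinear. We prove two Liouville theorems for it.

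The first uses moving spheres \cite{LZ} with a single center. We borrow this scheme from Dai and Qin \cite{DQ}, who apply it to equations without gradient terms in cones and deduce a priori bounds in domains with corners. Our gradient term is not invariant under the Kelvin transform. The new observation is that the error is a multiple of the derivative of the transform with respect to the radius of the sphere, so it has a favorable sign at a first contact point. The second theorem uses the integral method of Gidas and Spruck \cite{GS2} (see \cite{QS} for a recent semilinear version), arranged so that $m$ is never differentiated.

Section~\ref{main} contains the general statements. The Liouville theorems and the a priori bounds are in Section~\ref{est}, and the main results are proved in Section~\ref{proofs}. Four auxiliary lemmas are left to the Appendix.

\section{Hypotheses and main results}\label{main}

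From now on $\Omega$ is a bounded Lipschitz domain, $f:[0,\infty)\to[0,\infty)$ is continuous and $g:\Omega\times(0,\infty)\to\R$ is a Carath\'eodory function. For an open set $D$ we write $\W(D)=\bigcap_{r<\infty}W^{2,r}_{\rm loc}(D)\subset C^1(D)$.

\begin{definition}\label{defsol}
A \emph{solution} to \eqref{P} is a function $u\in\W(\Omega)\cap C(\overline\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$ and satisfies the equation a.e. The other Dirichlet problems below are understood in the same way.
\end{definition}

We fix $p>1$ and consider the conditions
\begin{gather}
\lim_{s\to0}\frac{f(s)}s=0,\qquad 0<\liminf_{s\to\infty}\frac{f(s)}{s^p}\le\limsup_{s\to\infty}\frac{f(s)}{s^p}<\infty,\tag{$f_*$}\label{f}\\
\lim_{s\to\infty}\frac{f(s)}{s^p}\ \text{ exists},\tag{$f_\infty$}\label{finf}\\
\exists K>0:\quad |sg(x,s)|\le K\quad\text{a.e. }x\in\Omega,\ \forall s>0,\tag{$g_*$}\label{g}\\
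\exists s_0>0,\ \sigma<1:\quad sg(x,s)\le\sigma\quad\text{a.e. }x\in\Omega,\ \forall s\in(0,s_0).\tag{$g_0$}\label{g0}
\end{gather}

The hypotheses on $g$ at infinity involve rescalings. Let $x_n\in\Omega$, $x_n\to x_0$, $r_n\to0^+$ and $\Omega_n=(\Omega-x_n)/r_n$. For an open set $D$, we write $\Omega_n\to D$ if $\dist(y,\R^N\setminus\Omega_n)\to\dist(y,\R^N\setminus D)\in[0,\infty]$ for all $y$. Each compact subset of $D$ then lies in $\Omega_n$ for large $n$. By the Arzel\`a--Ascoli theorem, a subsequence of $\Omega_n$ converges either to $\R^N$ or to the open epigraph of a Lipschitz function. The latter is a half-space if $\partial\Omega$ is $C^1$ near $x_0$.

\begin{definition}
A pair $(D,m)$, with $D\ne\emptyset$ open and $m\in L^\infty(D)$, is \emph{conical} if, for some $y_0\in\R^N$ and some representative of $m$,
\[
y_0+t(y-y_0)\in D\quad\text{and}\quad m(y_0+t(y-y_0))\le m(y)\qquad\forall y\in D,\ \forall t\ge1.
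\]
A function $\mu\in L^\infty(\Omega)$ is \emph{conical at} $x_0\in\overline\Omega$ if the pair $(D,m)$ is conical whenever $x_n,r_n$ are as above, $\Omega_n\to D$, and $\mu(x_n+r_n\cdot)\to m$ weakly-$*$ on compact subsets of $D$.
\end{definition}

\begin{definition}\label{defpw}
A function $\mu\in L^\infty(\Omega)$ is \emph{piecewise VMO at} $x_0\in\overline\Omega$ if there are a $C^1$ diffeomorphism $\Theta$, defined near $x_0$ with $\Theta(x_0)=0$, and finitely many hyperplanes through $0$ (possibly none) with the following property. For each component $Q$ of the complement of the hyperplanes, the piece $\Theta^{-1}(Q)$ is either disjoint from $\Omega$, or it is contained in $\Omega$ and
\[
\lim_{r\to0}\ \sup\Big\{\fint_B\Big|\mu-\fint_B\mu\Big|:\ B\subset\Theta^{-1}(Q)\text{ is a ball of radius at most }r\Big\}=0.
\]
We say that $\mu$ is \emph{piecewise VMO} if this holds at every $x_0\in\overline\Omega$.
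\end{definition}

Besides the examples in the Introduction, this covers every function that is constant on the cells of a finite triangulation of a Lipschitz polyhedron. By Lemma~\ref{pw}, a function that is piecewise VMO at $x_0$ is conical at $x_0$.

For $x_0\in\overline\Omega$ let
\[
\overline\mu(x_0)=\lim_{r\to0}\ \esssup_{x\in\Omega\cap B_r(x_0)}\ \sup_{s>1/r}sg(x,s),
\]
and define $\underline\mu(x_0)$ likewise with infima. We consider three alternative conditions at $x_0$.
\begin{itemize}
\item[$(H_1)$] \eqref{finf} holds, $\overline\mu(x_0)<\sigma_c$, and there is $\mu\in L^\infty(\Omega)$, conical at $x_0$, such that
\[
\lim_{r\to0}\ \esssup_{x\in\Omega\cap B_r(x_0)}\ \sup_{s>1/r}|sg(x,s)-\mu(x)|=0.
\]
\item[$(H_2)$] \eqref{finf} holds, $x_0\in\Omega$, and $\overline\mu(x_0)-\underline\mu(x_0)<\frac4{N-2}(\sigma_c-\overline\mu(x_0))$.
\item[$(H_3)$] Either $x_0\in\Omega$ and $\overline\mu(x_0)\le\sigma_2$, or $x_0\in\partial\Omega$, $\partial\Omega$ is $C^1$ near $x_0$ and $\overline\mu(x_0)\le\sigma_1$.
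\end{itemize}

\begin{theorem}\label{G1}
Assume \eqref{f}, \eqref{g} and \eqref{g0}, and that each point of $\overline\Omega$ satisfies one of $(H_1)$, $(H_2)$, $(H_3)$. Then, for every $\lambda>0$, the set of solutions to \eqref{P} is nonempty and bounded in $L^\infty(\Omega)$.
\end{theorem}

The hypotheses of each of Theorems 2.4, 2.6 and 2.7 in \cite{LM} imply those of Theorem~\ref{G1}. Here $sg(x,s)$ need not have a limit at $s=0$, and it may be large for intermediate values of $s$.

\begin{proposition}\label{energy}
Assume \eqref{g} and that, for some $\theta\in[0,1)$ and $s_0>0$, one has $sg(x,s)\ge-\theta$ for a.e. $x$ and all $s<s_0$. Then every solution to \eqref{P} belongs to $H^1_0(\Omega)$.
\end{proposition}

The bound $\theta<1$ is sharp. If $sg\equiv\mu\le-1$ and $\Omega$ is of class $C^2$, Hopf's lemma applied to $u^{1-\mu}$ gives $u\ge c\dist(\cdot,\partial\Omega)^{1/2}$, so $u\notin H^1_0(\Omega)$ by Hardy's inequality.

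\begin{theorem}\label{G2}
Assume \eqref{f} and \eqref{g}. Suppose that, for some $x_0\in\partial\Omega$ and $r,s_0>0$, one has $sg(x,s)\ge1$ for a.e. $x\in\Omega\cap B_r(x_0)$ and all $s<s_0$. Then \eqref{P} has no solution for any $\lambda>0$.
\end{theorem}

\begin{remark}
In \cite{LM}, a solution is a weak solution in $H^1_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ that is locally bounded away from zero and has a positive power in $H^1_0(\Omega)$. In the setting of that paper, and under \eqref{g}, this is equivalent to Definition~\ref{defsol}. Indeed, for large $k$ the function $u^k$ solves an equation of the same form with $g\ge0$ and bounded right-hand side. One implication then follows from Proposition~\ref{energy}, and the other from \cite[Remark 5.3 and Lemma 5.4]{LM}.
\end{remark}

\section{A priori estimates}\label{est}

We first study the limit problem
\begin{equation}\label{lim}
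-\Delta u+m(x)\frac{|\nabla u|^2}u=u^p\ \text{ in }D,\qquad u>0\ \text{ in }D,\qquad u=0\ \text{ on }\partial D.
\end{equation}
No condition at infinity is imposed. We will use the following fact for a ball $B$:
\begin{equation}\label{eig}
w>0\ \text{ in }\overline B,\quad -\Delta w\ge\Lambda w\ \text{ in }B\qquad\Longrightarrow\qquad\Lambda\le\lambda_1(B).
\end{equation}
It follows by testing with $\varphi_1^2/w$, where $\varphi_1$ is the first Dirichlet eigenfunction of $B$.

\begin{lemma}\label{L1}
If $(D,m)$ is conical and $\esssup m<\sigma_c$, then \eqref{lim} has no solution.
\end{lemma}

\begin{proof}
Suppose that $u$ is a solution. We may assume $y_0=0$. Let $\sigma=\esssup m$. A suitable multiple $w$ of $u^{1-\sigma}$ satisfies
\[
\LL w:=-\Delta w-a(x)\frac{|\nabla w|^2}w=w^q\ \text{ in }D,\qquad a=\frac{\sigma-m}{1-\sigma},\quad q=\frac{p-\sigma}{1-\sigma}\in(1,2^*-1).
\]
Here $0\le a\le A$ a.e. for some constant $A$, and $a(tx)\ge a(x)$ for $t\ge1$. We extend $w$ by zero to a continuous function on $\R^N$, and set $\nu=\frac{N-2}2$ and $\kappa=2-\nu(q-1)>0$. The function $(s,\xi)\mapsto|\xi|^2/s$ is convex and homogeneous of degree one. Hence $\LL$ is positively homogeneous, and
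\begin{equation}\label{super}
\LL(v_1+v_2)\ge\LL v_1+\LL v_2\quad\text{for positive }v_1,v_2.
\end{equation}

For $0<|x|\le\rho$ we write
\[
t=\frac{\rho^2}{|x|^2}\ge1,\qquad y=tx,\qquad w_\rho(x)=t^\nu w(y).
\]
If $x\in D$, then $y\in D$. With $Z(y)=y\cdot\nabla w(y)+\nu w(y)$ and $e=x/|x|$, we have
\begin{equation}\label{drho}
\partial_\rho w_\rho(x)=\frac2\rho\,t^\nu Z(y),
\end{equation}
and also
\[
\Delta w_\rho(x)=t^{\nu+2}\Delta w(y),\qquad \nabla w_\rho(x)=t^{\nu+1}\Big[(I-2e\otimes e)\nabla w(y)-\frac{2\nu w(y)}{|y|}\,e\Big].
\]
Thus $|\nabla w_\rho(x)|^2=t^{2\nu+2}\big[|\nabla w(y)|^2+4\nu w(y)Z(y)/|y|^2\big]$. Since $a(y)\ge a(x)$, it follows that
\begin{equation}\label{kelvin}
\LL w_\rho(x)\ge t^\kappa w_\rho(x)^q-4\nu a(x)\,t^{\nu+2}\frac{Z(y)}{|y|^2}\qquad\text{a.e. }x\in D\cap B_\rho.
\end{equation}

\noindent{\bf Step 1) Contact points.}
Let $\bar x\in D$ and $0<|\bar x|<\bar\rho$. Let $\Phi$ be either zero, or a positive function of class $\W$ near $\bar x$ that satisfies $\LL\Phi\ge\Lambda\Phi$ there, with $\Lambda\ge qw(\bar x)^{q-1}$. We claim that the following is impossible:
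\begin{equation}\label{contact}
w(x)\le w_\rho(x)+\Phi(x)\ \text{ for $(x,\rho)$ near $(\bar x,\bar\rho)$ with $\rho\le\bar\rho$, and equality holds at }(\bar x,\bar\rho).
\end{equation}
Assume \eqref{contact}, and let $\bar t>1$ and $\bar y$ correspond to $(\bar x,\bar\rho)$. Varying $\rho$ and using \eqref{drho}, we find $Z(\bar y)\le0$. As $Z$ is continuous, \eqref{super} and \eqref{kelvin} show that $V=w_{\bar\rho}+\Phi$ satisfies
\[
\LL V(x)\ge\bar t^{\,\kappa}w_{\bar\rho}(\bar x)^q+\Lambda\Phi(\bar x)-o(1)\quad\text{a.e., as }x\to\bar x.
\]
Varying $x$, we see that $V-w$ has a local minimum equal to zero at $\bar x$. Hence $|\nabla V|^2/V-|\nabla w|^2/w\to0$ as $x\to\bar x$. Moreover, $w(\bar x)^q\le w_{\bar\rho}(\bar x)^q+\Lambda\Phi(\bar x)$ by the mean value theorem. Therefore
\[
-\Delta(V-w)=\LL V-w^q+o(1)\ge(\bar t^{\,\kappa}-1)\,w_{\bar\rho}(\bar x)^q-o(1).
\]
So $V-w$ is strictly superharmonic near a local minimum, which is absurd.

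\noindent{\bf Step 2) A barrier on small sets.}
Given $\Lambda>0$, there is $\eta>0$ with the following property. For each bounded open set $E\subset D\setminus\{0\}$ with $|E|<\eta$, there is a positive $\Phi\in\W(\R^N\setminus\{0\})$ such that $\LL\Phi\ge\Lambda\Phi$ in $E$ and $\Phi(x)\to\infty$ as $x\to0$. This plays the role of the maximum principle in small domains used in \cite{BN}.

To prove it, let $\Lambda'=(1+A)\Lambda$ and $M=\Lambda'+\sup_{r>0}(\Lambda'r^{-\nu}-\nu^2r^{-\nu-2})<\infty$. The Newtonian potential $h$ of $M\chi_E$ satisfies $0\le h\le C(N)M|E|^{2/N}$, so $h\le1$ if $\eta$ is small. Then $\Psi=|x|^{-\nu}+h$ satisfies $-\Delta\Psi=\nu^2|x|^{-\nu-2}+M\ge\Lambda'\Psi$ in $E$. For $\Phi=\Psi^{1/(1+A)}$ we get
\[
\LL\Phi\ge-\Delta\Phi-A\frac{|\nabla\Phi|^2}\Phi=\frac{-\Delta\Psi}{(1+A)\Psi}\,\Phi\ge\Lambda\Phi\quad\text{in }E.
\]

\noindent{\bf Step 3) The spheres never stop.}
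Let
\[
\rho_*=\sup\{R\ge0:\ w(x)\le w_\rho(x)\text{ whenever }0<|x|\le\rho\le R\},
\]
and suppose that $\rho_*<\infty$. The value $\rho_*=0$ is allowed. By continuity the supremum is attained. Step 1 with $\Phi=0$ then gives $w<w_{\rho_*}$ in the (possibly empty) set $U=D\cap\{0<|x|<\rho_*\}$.

Let $\eta$ correspond in Step 2 to $\Lambda=1+q\max_{|x|\le\rho_*+1}w^{q-1}$. We choose a large compact set $\omega\subset U$ and then $\rho_1\in(\rho_*,\rho_*+1)$ close to $\rho_*$. In this way $E=(D\cap B_{\rho_1})\setminus(\omega\cup\{0\})$ has measure less than $\eta$, and $w<w_\rho$ on $\omega$ for all $\rho\in[\rho_*,\rho_1]$. With $\Phi$ given by Step 2, put
\[
\eps=\sup\Big\{\frac{w(x)-w_\rho(x)}{\Phi(x)}:\ 0<|x|\le\rho\le\rho_1\Big\}.
\]
Since $\rho_1>\rho_*$, we have $\eps>0$. Since $w/\Phi\to0$ at the origin, the supremum is attained at some $(\bar x,\bar\rho)$. There $w(\bar x)>w_{\bar\rho}(\bar x)\ge0$. This forces $\bar x\in D$, $|\bar x|<\bar\rho$, $\bar\rho>\rho_*$ and $\bar x\notin\omega$. Thus $\bar x\in E$, and \eqref{contact} holds with $\eps\Phi$ in place of $\Phi$. This contradicts Step 1.

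\noindent{\bf Step 4) Conclusion.}
We have shown that $w(tx)\ge t^{-\nu}w(x)$ for all $x\ne0$ and $t\ge1$. Fix a ball $B\subset\subset D\setminus\{0\}$. In $tB$ we have $-\Delta w\ge w^q\ge ct^{-\nu(q-1)}w$, with $c>0$ independent of $t$. By \eqref{eig}, $ct^\kappa\le\lambda_1(B)$ for all $t\ge1$, which is false.
\end{proof}

The next lemma is \cite[Lemma 3.3]{LM}. It restates, for $w=u^{1-\sigma}$, the classical Liouville theorems for $-\Delta w\ge w^q$.

\begin{lemma}\label{L2}
The inequality $-\Delta u+\sigma|\nabla u|^2/u\ge u^p$ has no positive solution in $H^1_{\rm loc}(D)\cap C(\overline D)$ if $D=\R^N$ and $\sigma\le\sigma_2$, or if $D$ is a half-space and $\sigma\le\sigma_1$.
\end{lemma}

In the whole space we can go beyond $\sigma_2$ with no structure on $m$.

\begin{lemma}\label{L3}
Let $D=\R^N$ and let $m$ be measurable with $\tau\le m\le\sigma$, where $\tau,\sigma$ satisfy \eqref{pinch}. Then \eqref{lim} has no solution.
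\end{lemma}

\begin{proof}
Suppose that $u$ is a solution. By Lemma~\ref{L2}, $\sigma>\sigma_2$. Condition \eqref{pinch} is equivalent to $p-\tau<\frac{N+2}{N-2}(1-\sigma)$, so we can fix $k$ with
\[
0<\frac{2(p-\tau)}{N+2}<k<\frac{2(1-\sigma)}{N-2}<p-1.
\]
Set $v=u^{-k}$, $\ell=\frac{p-1}k>1$ and $\beta(x)=1+\frac{1-m(x)}k$. Then
\[
\Delta v=\beta G+F,\qquad\text{where }G=\frac{|\nabla v|^2}v,\quad F=kv^{1-\ell}.
\]
By the choice of $k$, there is $c>0$ such that $\beta\ge\frac N2+c$ and $\beta+\ell\le\frac N2+2-c$. In particular, $\ell<2$ and $\beta\le\frac N2+1<N$.

Let $E=D^2v-\frac{\Delta v}NI$ and $H=D^2v\nabla v\cdot\nabla v/v$. The identity $\dive(D^2v\nabla v-\Delta v\nabla v)=|D^2v|^2-(\Delta v)^2$ holds in the sense of distributions, by approximation in $W^{2,2}_{\rm loc}$. Consequently,
\begin{align*}
v^{N-1}\dive\big(v^{1-N}(D^2v\nabla v-\Delta v\nabla v)\big)&=|E|^2-\tfrac{N-1}N(\Delta v)^2-(N-1)(H-G\Delta v),\\
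v^{N-1}\dive\big(v^{1-N}G\nabla v\big)&=2H+G\Delta v-NG^2,\\
v^{N-1}\dive\big(v^{1-N}F\nabla v\big)&=F\Delta v-(N-2+\ell)FG.
\end{align*}
For $\eps>0$ consider the vector field
\[
J=v^{1-N}\Big[D^2v\nabla v-\Delta v\nabla v+\tfrac{N-1}2G\nabla v+\big(\tfrac{N-1}N+\eps\big)F\nabla v\Big].
\]
In $\dive J$ the terms containing $H$ cancel. Substituting $\Delta v=\beta G+F$, we obtain
\begin{align*}
v^{N-1}\dive J={}&|E|^2+\tfrac{N-1}N\Big[\big(\beta-\tfrac N2\big)(N-\beta)G^2+\big(\tfrac N2+2-\beta-\ell\big)FG\Big]\\
&+\eps\big[F^2+(\beta+2-N-\ell)FG\big].
\end{align*}
Fix $\eps$ small and put $S=|E|+G+F$. Then $\dive J\ge c'v^{1-N}S^2$ with $c'>0$, and $|J|\le Cv^{1-N}S^{3/2}v^{1/2}$.

Let $j=4+2(N-3)/\ell$, so that $j\ge N+1$. Take $\zeta\in C_c^\infty(B_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le C/R$. Testing with $\zeta^j$ and applying Young's inequality with exponents $4/3$ and $4$, we get
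\[
\int v^{1-N}S^2\zeta^j\le CR^{-4}\int_{B_{2R}}v^{3-N}\zeta^{j-4}.
\]
Let $I_R=\int v^{3-N-2\ell}\zeta^j$. The left-hand side is at least $k^2I_R$, and $v^{3-N}\zeta^{j-4}=(v^{3-N-2\ell}\zeta^j)^{1-4/j}$. H\"older's inequality gives $I_R\le CR^{-4+4N/j}I_R^{1-4/j}$, that is, $I_R\le CR^{N-j}$. Thus $I_R\to0$ as $R\to\infty$, which is impossible.
\end{proof}

In the rest of this section we fix $\lambda>0$ and assume \eqref{f} and
\begin{equation}\label{gplus}
\exists\sigma\in(0,1):\quad0\le sg(x,s)\le\sigma\quad\text{a.e. }x\in\Omega,\ \forall s>0.\tag{$g_+$}
\end{equation}
The general case is reduced to this one in Section~\ref{proofs}. For $0<\eps\le1$ let $g^\eps(x,s)=\min\{1,(s/\eps-1)^+\}\,g(x,s)$ and $g^\eps(x,0)=0$. This is a bounded Carath\'eodory function on $\Omega\times[0,\infty)$. Put also $g^0=g$. For $t\ge0$ and $\eps\in[0,1]$ we consider
\begin{equation}\label{Pt}
-\Delta u+g^\eps(x,u)|\nabla u|^2=\lambda f(u)+t\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{$P^{t,\eps}$}
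\end{equation}

\begin{proposition}\label{tbound}
There is $t_0>0$, depending only on $\Omega$, $\lambda f$ and $\sigma$, such that \eqref{Pt} has no solution for $t\ge t_0$.
\end{proposition}

\begin{proof}
If $u$ is a solution, then $w=u^{1-\sigma}$ satisfies $-\Delta w\ge\Lambda_tw$ with $\Lambda_t=(1-\sigma)\inf_{s>0}\frac{\lambda f(s)+t}s$. By \eqref{f}, $\Lambda_t\to\infty$ as $t\to\infty$. We conclude by \eqref{eig}, applied in a fixed ball $B\subset\subset\Omega$.
\end{proof}

\begin{proposition}\label{bound}
If each point of $\overline\Omega$ satisfies one of $(H_1)$, $(H_2)$, $(H_3)$, then there is $R>0$ such that $\|u\|_\infty<R$ for every solution to \eqref{Pt} with $t\in[0,t_0]$ and $\eps\in[0,1]$.
\end{proposition}

\begin{proof}
Otherwise there are solutions $u_n$, with parameters $t_n,\eps_n$, such that $M_n=\max u_n=u_n(x_n)\to\infty$ and $x_n\to x_0\in\overline\Omega$. Let $r_n=M_n^{-(p-1)/2}$ and $v_n(y)=u_n(x_n+r_ny)/M_n$. In $\Omega_n$ we have $-\Delta v_n+m_n|\nabla v_n|^2/v_n=h_n$, where
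\[
m_n=M_nv_n\,g^{\eps_n}(x_n+r_ny,M_nv_n)\in[0,\sigma],\qquad h_n=\frac{\lambda f(M_nv_n)+t_n}{M_n^p}\in[0,C].
\]
By Lemma~\ref{compact}, along a subsequence $\Omega_n\to D$ and $v_n\to v$ in $C^1_{\rm loc}(D)$. The limit $v\in\W(D)\cap C(\overline D)$ is positive in $D$ and vanishes on $\partial D$. We may also assume that $m_n\to m$ and $h_n\to h$ weakly-$*$ on compact subsets of $D$. Then
\[
-\Delta v+m(y)\frac{|\nabla v|^2}v=h\quad\text{in }D.
\]
Now $M_nv_n\to\infty$ locally uniformly in $D$. Hence $\underline\mu(x_0)\le m\le\overline\mu(x_0)$ and $h\ge cv^p$, where $c=\lambda\liminf_{s\to\infty}f(s)/s^p$. Under \eqref{finf} we have $h=cv^p$. After multiplying $v$ by a constant, we may assume $c=1$.

If $x_0$ satisfies $(H_1)$, then $m$ is also the weak-$*$ limit of $\mu(x_n+r_n\cdot)$. So $(D,m)$ is conical, and we contradict Lemma~\ref{L1}. If $x_0$ satisfies $(H_2)$, then $D=\R^N$ and we contradict Lemma~\ref{L3}. If $x_0$ satisfies $(H_3)$, we contradict Lemma~\ref{L2} with $\sigma=\overline\mu(x_0)$.
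\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{G1}]
\noindent{\bf Step 1) Reduction to \eqref{gplus}.}
We use a variant of the power substitution in \cite{LM}. Each of $(H_1)$--$(H_3)$ implies $\overline\mu(x_0)<1$. By \eqref{g0} and the compactness of $\overline\Omega$, there is $\sigma\in(0,1)$ such that $sg\le\sigma$ for small $s$ and for large $s$. By \eqref{g}, we can choose $\bar g\in C((0,\infty))$ with $g(x,s)\le\bar g(s)$ and with $s\bar g(s)=\sigma$ outside a compact subset of $(0,\infty)$. Let
\[
\psi(s)=\int_0^se^{-\int_1^t\bar g}\,dt,\qquad \chi(s)=\frac{\psi(s)}{s\psi'(s)}.
\]
Near zero $\psi=c_1s^{1-\sigma}$, and near infinity $\psi=c_2s^{1-\sigma}+c_3$, with $c_1,c_2>0$. So $\chi$ lies between two positive constants and tends to $\frac1{1-\sigma}$ at infinity.

The equation in \eqref{P} can be written as
\begin{equation}\label{log}
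-\Delta\log u=(1-ug(x,u))|\nabla\log u|^2+\lambda\frac{f(u)}u.
\end{equation}
Let $k>1$. Since $\psi''=-\bar g\psi'$, the function $u$ solves \eqref{P} if and only if $\tilde u=\psi(u)^k$ solves the problem with data $\tilde f,\tilde g$ defined, for $\tilde s=\psi(s)^k$, by
\[
1-\tilde s\tilde g(x,\tilde s)=\frac{1+s(\bar g(s)-g(x,s))\chi(s)}k,\qquad\frac{\tilde f(\tilde s)}{\tilde s}=\frac k{\chi(s)}\,\frac{f(s)}s.
\]
For $k$ large, $0\le\tilde s\tilde g\le1-\frac1k$, which is \eqref{gplus}. Define $\tilde p$ by $\tilde p-1=\frac{p-1}{k(1-\sigma)}$. Conditions \eqref{f} and \eqref{finf} pass to $\tilde f$ with this exponent. Moreover,
\[
1-\tilde s\tilde g=\frac{1-sg}{k(1-\sigma)}+o(1)\quad\text{as }s\to\infty,\text{ uniformly in }x.
\]
When $p$ is replaced by $\tilde p$, the numbers $1-\sigma_1$, $1-\sigma_2$ and $1-\sigma_c$ are divided by the same factor $k(1-\sigma)$. Hence $(H_1)$--$(H_3)$ are preserved, and we may assume \eqref{gplus}.

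\noindent{\bf Step 2) A fixed point argument.}
Let $\zeta$ solve $-\Delta\zeta=1$ in $\Omega$ with $\zeta=0$ on $\partial\Omega$. By \eqref{f}, there is $r>0$ such that $\lambda\|\zeta\|_\infty\max_{[0,r]}f<r$. Using only \eqref{f} and \eqref{gplus}, we prove the following claim.

\emph{Let $R>r$. If no problem \eqref{Pt} with $t\in[0,t_0]$ and $\eps\in(0,1]$ has a solution with $\|u\|_\infty=R$, then \eqref{P} has a solution.}

Fix $\eps\in(0,1]$. Let $\mathcal C$ be the cone of nonnegative functions in $C(\overline\Omega)$ that vanish on $\partial\Omega$. For $v\in\mathcal C$ and $t\in[0,t_0]$, Lemma~\ref{aux} gives a unique $u=T(v,t)\in\mathcal C\cap\W(\Omega)$ such that
\[
-\Delta u+g^\eps(x,v)|\nabla u|^2=\lambda f(v)+t.
\]
For $v$ in a bounded set, $0\le u\le C\zeta$ and $u$ obeys the interior estimate \eqref{LU}. So these functions form a relatively compact set in $C(\overline\Omega)$ and in $C^1_{\rm loc}(\Omega)$. If $v_n\to v$ uniformly, then $g^\eps(x,v_n)\to g^\eps(x,v)$ boundedly a.e. Together with uniqueness, this shows that $T$ is continuous and compact. By the strong maximum principle, the nonzero fixed points of $T(\cdot,t)$ solve \eqref{Pt}.

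If $\|v\|_\infty\le r$, then $\|T(v,0)\|_\infty<r$. So the fixed point index of $T(\cdot,0)$ on $\mathcal C\cap B_r$ is $1$. The homotopy $T(\cdot,t)$ has no fixed point of norm $R$, and by Proposition~\ref{tbound} it has none at all for $t=t_0$. So the index on $\mathcal C\cap B_R$ is $0$. Hence $(P^{0,\eps})$ has a solution $u_\eps$ with $r<\|u_\eps\|_\infty<R$.

We now apply Lemma~\ref{compact} with $r_n=1$. Along a sequence $\eps\to0$, we get $u_\eps\to u$ in $C^1_{\rm loc}(\Omega)$, where $u\in\mathcal C\cap\W(\Omega)$ is positive in $\Omega$. Since $g^\eps(x,u_\eps)\to g(x,u)$ a.e. and locally boundedly, $u$ solves \eqref{P}. This proves the claim, and the theorem follows from Proposition~\ref{bound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
We test the equation with $\phi=(\min\{u,s_0\}-\eps)^+$, which is Lipschitz with compact support. On $\{u<s_0\}$ we have $g(x,u)\phi\ge-\theta$. On the compact set $\{u\ge s_0\}$ the function $g(x,u)|\nabla u|^2$ is bounded. Hence $(1-\theta)\int_{\{\eps<u<s_0\}}|\nabla u|^2\le C$, with $C$ independent of $\eps$. So $(u-\eps)^+$ is bounded in $H^1_0(\Omega)$ as $\eps\to0$.
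\end{proof}

\begin{proof}[Proof of Theorem~\ref{G2}]
Suppose that $u$ is a solution. Reducing $r$, we may assume that $u<s_0$ in $\Omega\cap B_r(x_0)$. Since $f(u)/u$ is bounded, \eqref{log} shows that $z=\log u+C|x|^2$ is subharmonic in this set for some $C$. It is bounded above and tends to $-\infty$ on $\partial\Omega\cap B_r(x_0)$. Therefore $z_k=\max\{z,-k\}$, extended by $-k$ outside $\Omega$, is subharmonic in $B_r(x_0)$. For $x\in\Omega\cap B_{r/4}(x_0)$ we obtain $z(x)\le\fint_{B_{r/2}(x)}z_k$. As $|B_{r/2}(x)\setminus\Omega|>0$, the right-hand side tends to $-\infty$ when $k\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{T1} and~\ref{T3}]
Let $f(s)=s^p$ and $g(x,s)=\mu(x)(s+\delta)^{-\gamma}$. In Theorem~\ref{T1}(1) and in Theorem~\ref{T3}, conditions \eqref{f}, \eqref{g} and \eqref{g0} hold. As $s\to\infty$, $sg$ converges uniformly to $\mu$ in the first case and to $0<\sigma_c$ in the second. By Lemma~\ref{pw}, every point satisfies $(H_1)$. We conclude by Theorem~\ref{G1} and Proposition~\ref{energy}. Theorem~\ref{T1}(2) is a particular case of Theorem~\ref{G2}.
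\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(1) Boundary points satisfy $(H_1)$ by Lemma~\ref{pw}, and interior points satisfy $(H_2)$. So Theorem~\ref{G1} applies.

(2) With $z=\log((p-1)\lambda u^{p-1})$ and $b=\frac{1-\mu}{p-1}$, the equation becomes $-\Delta z=b|\nabla z|^2+e^z$. We use the notation of Subsection~\ref{radial}. Each $\alpha$ with $\mathcal R(\alpha,b)=1$ yields a solution to \eqref{model} with $(p-1)\lambda u(0)^{p-1}=e^\alpha$.

Put $b_1=\frac{1-\sigma}{p-1}\in(\frac d4,\frac d2)$. Take $b_2>b_1$ satisfying \eqref{b2}, and define $\tau$ by $b_2=\frac{1-\tau}{p-1}$. We construct $b:(0,\infty)\to\{b_1,b_2\}$ from the outside in, starting with $r_0=\frac12$ and $b=b_1$ on $(r_0,\infty)$.

Suppose that $b$ is defined on $(r_j,\infty)$. Since $(0,0)$ is a solution of \eqref{XY}, there is $\theta>0$ such that the solutions with $(X,Y)\in[0,\theta]^2$ at $r=r_j$ exist up to $r=2$. We rescale the function given by Lemma~\ref{orbit} so that $\bar r$ becomes $r_j$. This gives $\rho_j<r_j$ and $\alpha_j\ge\log(Y_0/r_j^2)$ such that
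\[
\mathcal R(\alpha_j,b^j)>1,\qquad\text{where }b^j=b_2\text{ on }(0,\rho_j],\quad b^j=b_1\text{ on }(\rho_j,r_j],\quad b^j=b\text{ on }(r_j,\infty).
\]
For large $\alpha$ we have $\mathcal R(\alpha,b^j)=e^{-\alpha/2}\mathcal R(0,b_2)$. So there is $\alpha_j'>\alpha_j$ with $\mathcal R(\alpha_j',b^j)<1$. By the continuity of $\mathcal R$, we can choose $r_{j+1}\in(0,\rho_j/2)$ such that both strict inequalities survive any change of $b^j$ on $(0,r_{j+1}]$ with values in $\{b_1,b_2\}$. We set $b=b^j$ on $(r_{j+1},\infty)$.

The resulting function $b$ satisfies $\mathcal R(\alpha_j',b)<1<\mathcal R(\alpha_j,b)$ for all $j$, and $\alpha_j\to\infty$. By the intermediate value theorem, $\mathcal R(\alpha,b)=1$ for arbitrarily large $\alpha$.

Finally, suppose that $\sigma_c-\sigma\le\frac18(\sigma_c-\sigma_2)$. This means that $\eps=b_1-\frac d4=\frac{\sigma_c-\sigma}{p-1}\le\frac d{32}$. Then $Y_*\ge\frac N2$ and $N-Y_*\le16N\eps/d$, so \eqref{b2} holds whenever $b_2-\frac d4>64\frac{N+2}{N-2}\eps$. As $\frac{N+2}{N-2}\le5$, we may take $b_2=b_1+320\eps$.

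(3) Otherwise there are $\mu_n\in\mathcal M$, with $\mu_n\to\mu_0$ a.e., for which \eqref{model} has no solution. The change of unknown in Step 1 of the proof of Theorem~\ref{G1} can be chosen the same for all members of $\mathcal M$. After this change, $r$ and $t_0$ do not depend on $n$. The new functions $g$ converge, for a.e. $x$ and locally uniformly in $s>0$, to the one associated with $\mu_0$.

Let $R>r$ be given by Proposition~\ref{bound} for $\mu_0$. By the claim in Step 2, for each $n$ some problem \eqref{Pt} associated with $\mu_n$ has a solution of norm $R$. By Lemma~\ref{compact}, a subsequence converges to a solution of norm $R$ of a problem \eqref{Pt} associated with $\mu_0$, where $t\in[0,t_0]$ and $\eps\in[0,1]$. This contradicts the choice of $R$. The last assertion follows because $C(\overline\Omega)\cap\mathcal M$ is dense in $\mathcal M$.
\end{proof}

\section{Appendix}

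\subsection{Compactness and an auxiliary problem}

We use the classical interior estimate for equations with natural growth. If $u\in\W(B_{2\rho})$ and $r<\infty$, then
\begin{equation}\label{LU}
|u|\le M,\quad|\Delta u|\le M(1+|\nabla u|^2)\qquad\Longrightarrow\qquad\|u\|_{W^{2,r}(B_\rho)}\le C(N,M,r,\rho).
\end{equation}
This is the gradient bound of \cite[Chapter 4]{LU} followed by the $L^r$ estimates for the Laplacian.

\begin{lemma}\label{compact}
Let $\Omega_n=(\Omega-x_n)/r_n$, where $x_n\in\Omega$ and either $r_n\equiv1$ or $r_n\to0^+$. Let $v_n\in\W(\Omega_n)\cap C(\overline{\Omega_n})$ be positive in $\Omega_n$ and zero on $\partial\Omega_n$. Suppose that, for some constants $\sigma<1$ and $M$,
\[
-\Delta v_n+m_n\frac{|\nabla v_n|^2}{v_n}=h_n,\qquad0\le m_n\le\sigma,\quad0\le h_n\le M,\quad\frac1M\le v_n(0)=\max v_n\le M.
\]
Then, along a subsequence, $\Omega_n\to D\ni0$ and $v_n\to v$ in $C^1_{\rm loc}(D)$, where $v\in\W(D)\cap C(\overline D)$ is positive in $D$ and zero on $\partial D$.
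\end{lemma}

\begin{proof}
We may assume that $r_n\le1$ and $\Omega_n\to D$. The set $D$ is a translate of $\Omega$, a Lipschitz epigraph or $\R^N$, so it is connected. We extend $v_n$ by zero. Since $m_n\ge0$, the function $v_n+\frac M{2N}|y|^2$ is subharmonic in $\R^N$. Hence
\begin{equation}\label{mean}
v_n(y)\le\fint_{B_\rho(y)}v_n+M\rho^2\qquad\forall y\in\R^N,\ \forall\rho>0.
\end{equation}
As $\Omega$ is Lipschitz, there are $c_0,\rho_0>0$ such that $|B_\rho(\xi)\setminus\Omega_n|\ge c_0|B_\rho|$ for all $n$, all $\xi\in\partial\Omega_n$ and all $\rho\le\rho_0$. If $y\in B_\rho(\xi)$, then $B_\rho(\xi)\subset B_{2\rho}(y)\subset B_{3\rho}(\xi)$. So \eqref{mean} gives
\[
\sup_{B_\rho(\xi)}v_n\le(1-2^{-N}c_0)\sup_{B_{3\rho}(\xi)}v_n+4M\rho^2.
\]
Iterating, we find $C,\alpha>0$ independent of $n$ such that
\begin{equation}\label{decay}
v_n(y)\le C\dist(y,\R^N\setminus\Omega_n)^\alpha.
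\end{equation}
In particular, $0\in D$.

The function $w_n=v_n^{1-\sigma}\ge M^{-\sigma}v_n$ is superharmonic in $\Omega_n$. By \eqref{mean}, $\fint_{B_\rho(0)}w_n\ge\frac12M^{-1-\sigma}$ for all $\rho\le\frac1{2M}$. Moreover, $w_n(y)\ge2^{-N}\fint_{B_\rho(y')}w_n$ whenever $|y-y'|\le\rho$ and $B_{2\rho}(y)\subset\Omega_n$. Using chains of balls, we deduce that on each compact subset of $D$ the functions $v_n$, for $n$ large, are bounded below by a positive constant independent of $n$. Now \eqref{LU} gives the convergence and the regularity of $v$, and \eqref{decay} gives the boundary condition.
\end{proof}

\begin{lemma}\label{aux}
Let $c,h\in L^\infty(\Omega)$ be nonnegative. There is a unique $u\in\W(\Omega)\cap C(\overline\Omega)$ with $-\Delta u+c|\nabla u|^2=h$ in $\Omega$ and $u=0$ on $\partial\Omega$. It satisfies $0\le u\le\|h\|_\infty\zeta$, where $-\Delta\zeta=1$ in $\Omega$ and $\zeta=0$ on $\partial\Omega$.
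\end{lemma}

\begin{proof}
Schauder's theorem gives $u_n\in H^1_0(\Omega)$ with $-\Delta u_n+c\min\{|\nabla u_n|^2,n\}=h$. Since $\Delta u_n$ is bounded, $u_n\in\W(\Omega)\cap C(\overline\Omega)$. The gradient term is nonnegative, and it is the product of $\nabla u_n$ with a bounded vector field. So the maximum principle gives $0\le u_n\le\|h\|_\infty\zeta$. By \eqref{LU}, a subsequence converges to a solution. The difference of two solutions satisfies a linear equation with locally bounded drift and no zero order term. It vanishes by the strong maximum principle \cite[Theorem 9.6]{GT}.
\end{proof}

\subsection{Piecewise VMO coefficients}

\begin{lemma}\label{pw}
If $\mu$ is piecewise VMO at $x_0$, then it is conical at $x_0$.
\end{lemma}

\begin{proof}
Let $\Omega_n\to D$ and $\mu(x_n+r_n\cdot)\to m$. Let $\ell_j$ be linear forms defining the hyperplanes, and let $A$ be the differential of $\Theta$ at $x_0$. Locally uniformly in $y$,
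\[
r_n^{-1}\ell_j(\Theta(x_n+r_ny))=\ell_j(\Theta(x_n)/r_n)+\ell_j(Ay)+o(1).
\]
Along a subsequence, $\ell_j(\Theta(x_n)/r_n)\to c_j\in[-\infty,\infty]$. Let $I=\{j:c_j\in\R\}$. The range of the linear map $(\ell_j)_{j\in I}$ is closed and $A$ is invertible. So there is $y_0$ with $c_j=-\ell_j(Ay_0)$ for all $j\in I$.

The hyperplanes $\ell_j(A(y-y_0))=0$, $j\in I$, divide $\R^N$ into open convex cones $Q'$ with vertex $y_0$. On compact subsets of a given $Q'$, each $\ell_j(\Theta(x_n+r_ny))$ has, for large $n$, a fixed sign that depends only on $Q'$. Hence $x_n+r_ny$ lies in a fixed piece $\Theta^{-1}(Q)$. If this piece is disjoint from $\Omega$, then $Q'\cap D=\emptyset$. Otherwise $Q'\subset D$, and the VMO condition makes $m$ constant on each ball in $Q'$, and thus on $Q'$.

It follows that $\overline D$ is a union of closures of cones $Q'$. Since $D$ is $\R^N$ or a Lipschitz epigraph, it is the interior of $\overline D$. Setting $m=0$ on the hyperplanes, we see that $D$ and $m$ are invariant under the dilations with center $y_0$.
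\end{proof}

\subsection{Radial solutions}\label{radial}

Let $d=N-2$ and $0<b_1<b_2$, and let $b:(0,\infty)\to[b_1,b_2]$ be measurable. The radial solution of $-\Delta z=b|\nabla z|^2+e^z$ with $z(0)=\alpha$ is defined by the Volterra system
\[
\xi(r)=\int_0^r\Big(\frac sr\Big)^{N-1}(b\xi^2+e^z)\,ds,\qquad z(r)=\alpha-\int_0^r\xi\,ds.
\]
This system has a unique solution on a maximal interval $[0,\mathcal R(\alpha,b))$, and $z\in W^{2,\infty}_{\rm loc}(B_{\mathcal R})$. By Gronwall's lemma, the solution depends continuously on $(\alpha,b)\in\R\times L^1_{\rm loc}([0,\infty))$. In particular, $\mathcal R$ is lower semicontinuous. If $\mathcal R<\infty$, then $\xi$ is unbounded. We also have
\[
b_1\xi^2-\frac{N-1}r\xi\le\xi'\le b_2\xi^2+e^\alpha.
\]
By the first inequality, $\xi$ blows up shortly after it becomes large. So $\mathcal R$ is continuous, with values in $(0,\infty]$. By the second, if $\mathcal R<\infty$, then $\xi\ge c/(\mathcal R-r)$ near $\mathcal R$, so $z\to-\infty$ there.

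For $k>0$, the function $z(kr)+2\log k$ is a solution for the coefficient $b(kr)$. The Emden--Fowler variables $X=r\xi$ and $Y=r^2e^z$ are invariant under this scaling. With a dot denoting $r\,\partial_r$, they satisfy
\begin{equation}\label{XY}
\dot X=Y-dX+bX^2,\qquad\dot Y=Y(2-X).
\end{equation}
For $P=Y-NX+\frac N4X^2$, a direct computation gives
\begin{equation}\label{Pid}
(Y^{d/2}P)^{\displaystyle\cdot}=-\frac Nd\Big(b-\frac d4\Big)X^2\,(Y^{d/2})^{\displaystyle\cdot}.
\end{equation}

\begin{lemma}\label{orbit}
Let $b_1=\frac d4+\eps\in(\frac d4,\frac d2)$, $Y_e=2d-4b_1$ and $Y_*=\max\{Y_e,N-16N\eps/d\}>0$. Let $b_2>b_1$ satisfy
\begin{equation}\label{b2}
Y_*+\frac{b_2-d/4}{N(N+2)}\,Y_*^2>N.
\end{equation}
Then $\mathcal R(0,b_2)<\infty$, and there is $Y_0>0$ with the following property. For every $\theta>0$ there are $\sqrt{Y_0}\le\rho<\bar r$ such that the solution with $z(0)=0$, $b=b_2$ on $(0,\rho]$ and $b=b_1$ on $(\rho,\infty)$ exists on $[0,\bar r]$ and has $(X,Y)\in[0,\theta]^2$ at $r=\bar r$.
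\end{lemma}

\begin{proof}
\noindent{\bf Step 1) The orbit for $b\equiv b_2$.}
Let $z(0)=0$. The function $w=e^{b_2z}$ solves the subcritical equation $-\Delta w=b_2w^{1+1/b_2}$, which has no positive entire solution \cite{GS2}. So $\mathcal R(0,b_2)<\infty$ and $X\to\infty$. The function $Q=Y-NX+\frac{Nb_2}dX^2$ satisfies
\[
(r^de^{2b_2z}Q)^{\displaystyle\cdot}=\Big(\frac{4b_2}d-1\Big)r^de^{2b_2z}XY>0.
\]
Hence $Q>0$ and $\dot X=\frac2NY+\frac dNQ>0$. The orbit is therefore a graph $Y=h(X)$, $X>0$, with maximum $Y_0:=h(2)$.

While $X\le2$, the function $Y$ increases, so \eqref{Pid} gives $P<0$ and thus $X>Y/N$. We insert this in \eqref{Pid} and integrate from $r=0$ up to the point where $X=2$. There $P=Y_0-N$, so
\[
Y_0-N\le-\frac{b_2-d/4}{N(N+2)}\,Y_0^2.
\]
By \eqref{b2}, $Y_0<Y_*$.

\noindent{\bf Step 2) An orbit for $b\equiv b_1$.}
Let $0<\eta<\min\{Y_0,Y_e\}$. Consider the solution of \eqref{XY}, in the time variable $\log r$, that passes through $(2,\eta)$ at time $0$. There $\dot X=\eta-Y_e<0$, so $X>2$ on a maximal time interval $(t_-,0)$. On this interval $Y$ decreases. Also $X<d/b_1<4$, because $\dot X>0$ wherever $X\ge d/b_1$. We claim that this arc meets the graph of $h$ if $\eta$ is small.

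If it does not, then $Y<h(X)\le Y_0$ along the arc, so $Y$ has a limit $Y_-\in(\eta,Y_0]$ at $t_-$. If $t_-$ is finite, then $X(t_-)=2$ and $\dot X(t_-)\ge0$, whence $Y_-\ge Y_e$. If $t_-=-\infty$, the $\alpha$-limit set is invariant and lies in $\{Y=Y_-\}$, so it is the equilibrium $(2,Y_e)$. In both cases the arc starts from $(2,Y_-)$ with $Y_e\le Y_-\le Y_0$. Integrating \eqref{Pid} along it, we get
\[
\eta^{d/2}(\eta-N)+Y_-^{d/2}(N-Y_-)\le\frac{16N\eps}d\,Y_-^{d/2}.
\]
Thus $Y_0\ge\max\{Y_e,\ N-16N\eps/d-N(\eta/Y_e)^{d/2}\}$. For small $\eta$ this contradicts $Y_0<Y_*$.

\noindent{\bf Step 3) Conclusion.}
For $b\equiv b_1$, the orbit through $(2,0)$ tends to $(0,0)$, because $2<d/b_1$. By continuous dependence, the orbit through $(2,\eta)$ enters $[0,\theta]^2$ at a positive time if $\eta$ is small. We follow the orbit of Step 1 up to a radius $\rho$ where it meets the arc of Step 2, and we switch to $b_1$ there. The resulting solution passes through $(2,\eta)$ and then reaches $[0,\theta]^2$. Since $Y\le r^2$ and $Y=Y_0$ at some radius less than $\rho$, we have $\rho^2\ge Y_0$.
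\end{proof}

\end{document}
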